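# Arbitrarily many solutions of critical GJMS equations with a concentrated potential

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $m\ge1$ and $n>2m$ be integers, and put
$$s=n-2m,\qquad q=2n/s,\qquad p=q-1,\qquad f(u)=|u|^{p-1}u .$$
Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $x_0\in\Omega$, and assume
$$0\le\bar\alpha\in L^{n/2m}(\Omega),\qquad 0\le\alpha\in L^{n/2m}(\mathbb R^n),\qquad\alpha\not\equiv0.\tag{H}$$
We study
$$(-\Delta)^mu+A_\lambda u=f(u),\quad u\in W^{m,2}_0(\Omega),\qquad A_\lambda=\bar\alpha+\lambda^{2m}\alpha(\lambda(\cdot-x_0)).\tag{$P_\lambda$}$$
For the unit ball, this is the conformal form of the GJMS equation $P_mu+au=f(u)$ on $\mathbb H^n$, with $A_\lambda=(2/(1-|x|^2))^{2m}a$. The energy of a solution is $\mathcal E(u)=\frac mn\int|u|^q$. Let $E_1$ be the energy of the positive bubble.

**Previous results.** For the ball, Li and Wang [LW] prove that $(P_\lambda)$ has one solution for large $\lambda$, with energy tending to $E_1$. They obtain a second solution, with energy below $2E_1$, if
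$$\|\alpha\|_{n/2m}<(2^{2m/n}-1)S_{m,n},$$
where $S_{m,n}$ is the Sobolev constant. For $m=1$, the corresponding results for positive solutions are due to Passaseo [Pa], following Benci and Cerami [BC]. I know of no stronger multiplicity result under (H).

We show that (H) alone gives arbitrarily many solutions.

**Theorem 1.** *There are $k_0(m,n)$ and numbers $e_k=(k+1+o(1))E_1$, depending only on $m,n,k$, with the following property. Assume (H) and fix $k\ge k_0$. For all large $\lambda$, problem $(P_\lambda)$ has a sign-changing solution $u_{k,\lambda}$ with*
$$e_k<\mathcal E(u_{k,\lambda}),\qquad \lim_{\lambda\to\infty}\mathcal E(u_{k,\lambda})=e_k .$$
*In particular, the number of pairs $\pm u$ of sign-changing solutions tends to infinity as $\lambda\to\infty$.*

No smallness, symmetry or further regularity of the potentials is needed. The new solutions are additional to those of [LW]; we do not claim a second solution below $2E_1$ for large $\alpha$. Concentration cannot be dropped, since a positive constant potential in a ball admits only the zero solution [PS].

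**Conformal setting.** Let $H=\mathcal D^{m,2}(\mathbb R^n)$, with inner product $(u,v)=\int\nabla^mu\cdot\nabla^mv$. The connected Möbius group $\mathcal G$ acts isometrically on $H$ and $L^q$. Each $g\in\mathcal G$ is uniquely $g_{y,\sigma}O$, where $O\in SO(n+1)$ and $g_{y,\sigma}v=\sigma^{-s/2}v((\cdot-y)/\sigma)$.

Stereographic projection identifies $H$ with $H^m(S^n)$. Up to a constant factor, it turns $(-\Delta)^mQ=f(Q)$ into
$$u=Gf(u),\qquad G\varphi(x)=\int_{S^n}|x-y|^{-s}\varphi(y)\,dy,\tag{1.1}$$
where $dy$ is normalized so that $G1=1$. On spherical harmonics of degree $j$, the operator $G$ is multiplication by $\prod_{i=0}^{j-1}\frac{i+s/2}{i+n-s/2}$; see [Be]. Thus the $L^1$ solutions of $\psi=pG\psi$ are exactly the linear functions. Bounded solutions of (1.1) are $C^{2m+1}$ by elliptic regularity.

Call a bounded solution $Q$ of (1.1) **good** if:

- $0$ is a regular value of $Q$ on $S^n$;
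- $Q$ is nondegenerate in the sense of [DKM], that is, the kernel of the linearized equation is the tangent space to $\mathcal GQ$.

**Theorem 2.** *For all $m\ge1$, $n>2m$ and all large $k$, there is a good sign-changing solution $Q_k$ with energy $(k+1+o(1))E_1$. The kernel of its linearization has dimension $3n$.*

**Theorem 3.** *Assume (H), and let $Q$ be good. For large $\lambda$, problem $(P_\lambda)$ has a solution $u_\lambda$ with $\mathcal E(u_\lambda)>\mathcal E(Q)$ and $\operatorname{dist}_H(u_\lambda,\mathcal GQ)\to0$.*

Theorem 1 follows with $e_k=\mathcal E(Q_k)$, because $\mathcal G$ preserves the $L^q$ norms of positive and negative parts.

**Credit.** The "crown" ansatz for $Q_k$ is due to del Pino, Musso, Pacard and Pistoia [dPMPP]. Guo, Li and Wei [GLW] extended it to higher order. For $m=1$, Musso and Wei [MW] proved nondegeneracy, in general dimension subject to a trigonometric inequality or passage to a subsequence. We use their idea of a cyclic Fourier decomposition. Further nondegenerate solutions for $m=1$ appear in [NP, LS]. To my knowledge, the nondegeneracy in Theorem 2 is new for every $m\ge2$.

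Second-order crowns have served as building blocks in other problems [DM, SWY]. Our reduction follows the perturbation method of [AM].

## 2. Proof of Theorem 3

Take $x_0=0$ and extend $\bar\alpha$ by zero. For open $\Omega'$, let $H_0(\Omega')$ be the closure of $C_c^\infty(\Omega')$ in $H$. Note that $Q\ne0$ almost everywhere.

We first exclude, near $\mathcal GQ$, the half-space profiles that form the hyperbolic channel of [LW].

**Lemma 2.1.** *The weak solutions of $(-\Delta)^mu=f(u)$ in $H_0(\Omega')$, where $\Omega'$ ranges over half-spaces, stay at a positive distance from $\mathcal GQ$.*

*Proof.* Otherwise there are Dirichlet solutions $u_i$ in spherical caps with $u_i\to Q$. Since $Q\neq0$ a.e., the radii of the complementary caps tend to zero. After convergent rotations, which replace $Q$ by a rotate, the caps are balls $\{|x|<R_i\}\subset\mathbb R^n$ with $R_i\to\infty$.

We use three standard facts for balls [GGS, PS]:

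- $u_i$ is $C^{2m}$ up to the boundary;
- the Pohozaev–Pucci–Serrin identity gives $\partial_\nu^mu_i=0$ on the boundary;
- Boggio's Green function lies between $0$ and $C|x-y|^{-s}$, with $C$ independent of the radius.

For affine $\ell$, the polynomial $(1-|x|^2/R_i^2)^{m-1}\ell$ has degree below $2m$. Its derivatives of order at most $m-2$ vanish on the boundary, as do those of $u_i$ of order at most $m$. All boundary terms in Green's formula therefore vanish, and
$$\int f(u_i)\,(1-|x|^2/R_i^2)^{m-1}\ell\,dx=0.\tag{2.1}$$

On the sphere, $|u_i|\le CG|u_i|^p$. For $n/s<r<\infty$ and $b>0$, the Hardy–Littlewood–Sobolev inequality gives
$$\|u_i\|_r\le Cb^p+C_r\|u_i1_{|u_i|>b}\|_q^{p-1}\|u_i\|_r .$$
Since $u_i$ converges in $L^q$, the last term can be absorbed for large $b$. So $u_i$ is bounded in every $L^r(S^n)$, and then in $L^\infty(S^n)$. On $\mathbb R^n$ this means $|u_i|\le C(1+|x|)^{-s}$.

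Passing to the limit in (2.1) gives $\int f(Q)=0$ and $\int xf(Q)=0$. By the Riesz representation, these integrals are nonzero multiples of the value and gradient at $0$ of the Kelvin transform of $Q$. This contradicts goodness. ∎

For $0\le A\in L^{n/2m}$, define $S=S_{\Omega',A}:H\to H_0(\Omega')$ by
$$(Sv,\varphi)+\int A\,Sv\,\varphi=(v,\varphi)\qquad\text{for all }\varphi\in H_0(\Omega').$$
It is self-adjoint and nonnegative. Also $S\le I$, because
$$(v,(I-S)v)=\min_{\varphi\in H_0(\Omega')}\Big\{\|v-\varphi\|^2+\int A\varphi^2\Big\}.\tag{2.2}$$
Let $\mathcal S$ consist of all $O^{-1}S_{\Omega',A}O$ such that $O\in SO(n+1)$, $\|A\|_{n/2m}\le\|\alpha\|_{n/2m}+\|\bar\alpha\|_{n/2m}$, and $\Omega'$ is a set $(\Omega-y)/\sigma$, a half-space, $\mathbb R^n$ or $\emptyset$. Give $\mathcal S$ the strong operator topology, which is metrizable on it. Put
$$W(S)=(Q,(I-S)Q).$$

Write $\Omega_i\to\Omega'$ if the indicators converge in $L^1_{loc}$ and each compact subset of $\Omega'$ eventually lies in $\Omega_i$. Since $\partial\Omega$ is smooth, our family of sets is sequentially compact in this sense.

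**Lemma 2.2.** *If $\Omega_i\to\Omega'$ and $A_i\rightharpoonup A$ in $L^{n/2m}$, then $S_{\Omega_i,A_i}\to S_{\Omega',A}$. Hence $\mathcal S$ is compact, and $W(S)\to0$ in $\mathcal S$ if and only if $S\to I$.*

*Proof.* Let $\varphi_i=S_{\Omega_i,A_i}v\rightharpoonup\varphi$ along a subsequence. Then $\varphi$ vanishes outside $\Omega'$, so $\varphi\in H_0(\Omega')$. By Rellich's theorem and density, $\varphi_i\psi\to\varphi\psi$ in $L^{q/2}$ for each $\psi\in L^q$. Testing with $C_c^\infty(\Omega')$ gives $\varphi=S_{\Omega',A}v$. Moreover,
$$\liminf\int A_i\varphi_i^2\ge\lim\int A_i(2\varphi_i\varphi-\varphi^2)=\int A\varphi^2 .$$
Since $\|\varphi_i\|^2+\int A_i\varphi_i^2=(v,\varphi_i)\to\|\varphi\|^2+\int A\varphi^2$, the convergence is strong. Finally, (2.2) and $Q\ne0$ a.e. show that $W$ vanishes only at $I$. ∎

Put $\mathcal F(v)=\frac1q\int|v|^q$ and
$$J_S(v)=\tfrac12\|v\|^2-\mathcal F(S^{1/2}v),\qquad v\in H.$$
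If $v$ is critical for $J_S$, then $u=S^{1/2}v$ satisfies $u=S\nabla\mathcal F(u)$. For $S=S_{\Omega',A}$ this is the Dirichlet problem in $\Omega'$ with potential $A$, and $J_S(v)=\mathcal E(u)$.

The operator $K=\nabla^2\mathcal F(Q)$ is compact. Let $N=\ker(I-K)$, and let $\Pi$ be the orthogonal projection onto $N^\perp$.

**Lemma 2.3.** *For small $\delta>0$ there is a continuous map $\phi:\{S\in\mathcal S:W(S)\le\delta\}\to N^\perp$ such that $v(S)=S^{1/2}Q+\phi(S)$ satisfies $\zeta(S):=\nabla J_S(v(S))\in N$. As $W\to0$,*
$$\|\phi(S)\|=o(\sqrt W),\qquad \Phi(S):=J_S(v(S))-\mathcal E(Q)=\tfrac12W+o(W).$$

*Proof.* As $W\to0$, we have $S^{1/2}\to I$ and $(I-S)^{1/2}\to0$ strongly. Since $K$ is compact, $\|K(I-S)^{1/2}\|\to0$. If also $v\to Q$, then $\nabla^2J_S(v)\to I-K$ in norm.

Thus $e=(I-S)Q$ satisfies $\|e\|^2\le W$ and $\|Ke\|=o(\sqrt W)$. Using $\nabla\mathcal F(Q)=Q$, we get
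$$\nabla J_S(S^{1/2}Q)=S^{1/2}\big(\nabla\mathcal F(Q)-\nabla\mathcal F(Q-e)\big)=o(\sqrt W),$$
$$J_S(S^{1/2}Q)=\tfrac12(\|Q\|^2-W)-\mathcal F(Q-e)=\mathcal E(Q)+\tfrac12W+o(W).$$
The map $\phi\mapsto\phi-(I-K)^{-1}\Pi\nabla J_S(S^{1/2}Q+\phi)$ is a uniform contraction of a small fixed ball in $N^\perp$, and is continuous in $S$. Its fixed point has the stated properties. ∎

Decrease $\delta$, independently of $\lambda$, so that
$$\delta<\min\{W(S_{\Omega,0}),\,W(S_{\mathbb R^n,\alpha})\}\le\|Q\|^2.$$
We also require that, whenever $W(S)\le\delta$, we have $W/4\le\Phi\le W$ and $\|S^{1/2}v(S)-Q\|$ is less than the distance in Lemma 2.1.

Put $S^\lambda=S_{\Omega,A_\lambda}$. For $g=g_{y,\sigma}O$, set
$$S_g=g^{-1}S^\lambda g=O^{-1}S_{(\Omega-y)/\sigma,\ \sigma^{2m}A_\lambda(y+\sigma\cdot)}O\in\mathcal S.$$
Regard $W,\Phi,\zeta,\phi$ as functions of $g$, and give $\mathcal G$ a left-invariant metric.

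**Critical points of $\Phi$ give solutions.** Since $Q\in C^{2m+1}(S^n)$, the maps $g\mapsto gQ$ and $g\mapsto gZ$, for $Z\in N$, are $C^1$ into $H$. The pair $\tilde\phi=g\phi$, $\zeta\in N$ solves
$$\nabla J_{S^\lambda}\big((S^\lambda)^{1/2}gQ+\tilde\phi\big)=g\zeta,\qquad\tilde\phi\perp gN.$$
For small $\delta$, the implicit function theorem shows that this pair, and hence $\Phi$, is $C^1$ on $\{W<\delta\}$.

By nondegeneracy there is $X$ in the Lie algebra with $XQ=\zeta$ and $|X|\le C\|\zeta\|$. Differentiate $\Phi$ and the orthogonality relation along $g\exp(tX)$. This gives
$$d\Phi(X)=(\zeta,S_g^{1/2}\zeta)-(\phi,X\zeta)\ge\tfrac12\|\zeta\|^2$$
for small $\delta$. Hence $\|\zeta\|\le C|d\Phi|$.

**The Palais–Smale condition holds at levels $c\in(0,\delta/20)$.** Fix $\lambda$, and suppose that a Palais–Smale sequence $g_i$ leaves every compact set. The rescaled potentials then tend weakly to zero. Along a subsequence, the rescaled domains tend to a half-space, $\mathbb R^n$ or $\emptyset$.

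The limit $S$ of $S_{g_i}$ satisfies $\Phi(S)=c$, $\zeta(S)=0$ and $0<W(S)<\|Q\|^2$. The last inequalities exclude $\mathbb R^n$ and $\emptyset$. Lemma 2.1 excludes a half-space.

**A mountain pass.** Choose a smooth nondecreasing $\beta$ with $\beta(r)=r$ for $r\le\delta/20$ and $\beta$ constant for $r\ge\delta/10$. Extend $\beta\circ\Phi$ from $\{W<\delta\}$ by this constant. We obtain a $C^1$ function $\tilde\Phi$ on $\mathcal G$, which is positive because $S_g\neq I$.

By (2.2) and the choice of $\delta$, the function $\tilde\Phi$ equals $\max\beta$ at $g_{0,1/\lambda}$ and at $g_{0,1}$. Define
$$c_\lambda=\sup_\gamma\min_\gamma\tilde\Phi>0,$$
where $\gamma$ ranges over paths joining these two points.

Every such path meets $\{|y|^2+\sigma^2=1/\lambda\}$. Take any sequence of points on these sets with $\lambda\to\infty$. Then $(\Omega-y)/\sigma\to\mathbb R^n$. Both rescaled potentials tend weakly to zero, because $\sigma\to0$ and $|(\lambda y,\lambda\sigma)|\to\infty$. By Lemma 2.2, $W\to0$ uniformly on these sets. Hence $c_\lambda\to0$.

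For large $\lambda$, the mountain pass theorem for $-\tilde\Phi$ gives a critical point $g$ of $\Phi$ at level $c_\lambda$. Then $u_\lambda=gS_g^{1/2}v(S_g)$ solves $(P_\lambda)$ and has energy $\mathcal E(Q)+c_\lambda$. Since $W(g)\le4c_\lambda$, we have $\|u_\lambda-gQ\|\to0$. This proves Theorem 3. ∎

## 3. Construction of the crowns

From now on we work on $S^n\subset\mathbb R^{n+1}$ and let $k\to\infty$. Implicit constants do not depend on $k$.

### Notation

Put $h=2\pi/k$. The points $y_j=(\cos jh,\sin jh,0)$, $j\in\mathbb Z/k$, lie on a great circle $\mathcal C$. Let $\mathsf r$ be the rotation by $h$ in the $x_1x_2$-plane, and set
$$d_j=|x-y_j|,\qquad d=\min_jd_j,\qquad D(\varphi)=|2\sin(\varphi/2)|^{-s}.$$
For $t\in[\frac12,2]$, define $M$ by $M\sum_{j\ne0}D(jh)=t$, and put
$$\rho=M^{1/s}\le h,\qquad\mu=\rho^2/4,\qquad\kappa=kM,\qquad\tau=Mh^{-s}.$$
Then $\kappa\to0$. If $s\ge2$, then $\tau\asymp1$. If $s=1$, then $\kappa=2\pi\tau\asymp1/\log k$.

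The Möbius images of the constant $1$,
$$U_j=\Big(\frac{4\mu}{d_j^2+\mu^2|x+y_j|^2}\Big)^{s/2}\asymp\frac M{(\mu+d_j)^s},$$
solve (1.1). Our ansatz is $u_0=\sum U_j-1$.

Fix $c_0\in(0,\frac1{10}]$. Put $B_j=\{d_j<c_0\rho\}$ and $B=\bigcup B_j$, and let $2B_j$, $2B$ be the sets with doubled radii. Define
$$w=\min\Big(1,\sum U_j\Big),\qquad\|\psi\|_w=\sup\frac{|\psi|}w,\qquad\Theta=w+\sum1_{B_j}U_j^{p-1}.$$

On the cell $\{d=d_0\}$ we have $d_j\asymp d+h|j|$ for $|j|\le k/2$. Let $w_j=M(\rho+d_j)^{-s}$. Let $\omega(r)=r^{1-s}$ if $s\ge2$, and $\omega(r)=\log(10/r)$ if $s=1$. Summation gives
$$w\asymp\sum w_j\asymp\kappa\,\omega(h+d)\lesssim\kappa w_\infty,\qquad w_\infty:=\omega(\operatorname{dist}(\cdot,\mathcal C))\in L^1.\tag{3.1}$$
So $w/\tau$ is bounded in every $L^r$ with $r<\infty$, and tends to zero there if $s\ge2$. Since $s+1<n$, Hölder's inequality gives
$$\sup_x\int|x-y|^{-s-1}w(y)\,dy=O(\tau),\quad\text{and it is }o(\tau)\text{ if }s\ge2.\tag{3.2}$$
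We also have
$$\int_{B_j}U_j^{p-1}=o(Mh),\qquad\int_{B_j^c}U_j^p+\int_{B_j}Md_j^{-s}\lesssim\rho^n=o(Mh).\tag{3.3}$$
Indeed, for $s=1$ the first integral is $O(\mu)=O(Mh\tau)$. For $s\ge2$ it is $O(M\rho^{3/2})$, because $U_j^{p-1}\lesssim\mu^{3/2}d_j^{-2m-3/2}$. The other bounds follow by direct integration.

### Linear estimates

Let $N_R=\{R\mu\le d\le1/R\}$. Write $\epsilon_R$ for any nonnegative quantity with $\lim_{R\to\infty}\limsup_{k\to\infty}\epsilon_R=0$.

**Lemma 3.1.**

1. *$G\Theta\lesssim w$ and $G(1_{N_R}\Theta)\le\epsilon_Rw$ everywhere.*
2. *$G\Theta\le\epsilon_Rw$ on $N_R$.*
3. *$G(1_{d_0\ge R\mu}\Theta)\le\epsilon_R$ on $B_0$, and $G(1_{d\le1/R}\Theta)\le\epsilon_Rw$ off $2B$.*

*Proof.* We use the standard bound $G[(a+d_j)^{-2m-b}]\lesssim(a+d_j)^{-b}$, valid for $0<a\le1$ and $0<b<s$.

Since $U_j^{p-1}\lesssim\mu^{1/2}(\mu+d_j)^{-2m-1/2}$, for each fixed $R\ge0$ we get
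$$G(1_{B_j\cap\{d_j\ge R\mu\}}U_j^{p-1})\lesssim(1+R+d_j/\mu)^{-1/2}.$$
We use this on $2B_j$, where $w\asymp1$. Off $2B_j$, the left side is $o(h)w_j$ by (3.3). This treats $\Theta-w$.

Taking $b=s-\frac12$ gives, for each fixed $r>0$,
$$Gw\lesssim\sum(\rho+d_j)^{1/2}w_j\lesssim r^{1/2}w+C_r\kappa .$$
By (3.1), $Gw\lesssim w$ everywhere and $Gw\le\epsilon_Rw$ on $\{d\le1/R\}$. On $\{d\ge1/R'\}$, for $R\geq2R'$, we have
$$G(1_{d\le1/R}w)\le C_{R'}\kappa\int_{d\le1/R}w_\infty .$$
Letting $R\to\infty$ and then $R'\to\infty$ shows that $G(1_{d\le1/R}w)\le\epsilon_Rw$ everywhere. ∎

Call a real continuous $u$ *admissible* if $\|u-u_0\|_w\le C_0$ for a fixed $C_0$. Put $E(u)=f(u)+1-\sum f(U_j)$. For admissible $u$, the mean value theorem gives
$$|u-U_j|\lesssim1\text{ on }\{d=d_j\},\qquad|u+1|\lesssim w\text{ off }B,\qquad f'(u)w+|E(u)|\lesssim\Theta.\tag{3.4}$$
Fix a smooth $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Define
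$$L\psi=\psi-G(f'(u)\psi),\qquad\ell_a(\psi)=\int\psi\,x_a\,\eta(d_0/\mu)\quad(1\le a\le n+1).$$

**Lemma 3.2.** *Let $u$ be admissible and $k$ large. Let $\psi$ be a bounded complex Borel function with $|\psi|\circ\mathsf r=|\psi|$ and $\ell_a(\psi)=\int\psi x_a=0$ for all $a$. Then, for all $c\in\mathbb C$,*
$$\|\psi\|_w+|c|\lesssim\|L\psi-cw\|_w.$$

*Proof.* Suppose that, along a sequence, the left side equals $1$ and the right side tends to $0$. We pass to subsequences freely.

Use coordinates $x=\exp_{y_0}(\mu\xi)$. Then $\mu^{2m}f'(u)\to pU_*^{p-1}$ locally uniformly, where $U_*=(1+|\xi|^2/4)^{-s/2}$. By Lemma 3.1(3) and the local equicontinuity of Riesz potentials, $\psi$ converges locally uniformly to a bounded solution of
$$\psi_*=G_*(pU_*^{p-1}\psi_*)+c_*.\tag{3.5}$$
Here $G_*$ is the Euclidean Riesz potential with the normalization of $G$, and $c_*=\lim c$.

Under stereographic projection with pole $P$, the function $\tilde\psi=\psi_*/U_*$ belongs to $L^1(S^n)$ and solves
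$$\tilde\psi=pG\tilde\psi+2^sc_*|x-P|^{-s}.$$
Testing with $x\cdot P$ gives $c_*=0$. Hence $\tilde\psi$ is linear, that is,
$$\psi_*=U_*\,\frac{b_0(|\xi|^2-4)+b\cdot\xi}{|\xi|^2+4}.$$
The conditions $\ell_a=0$ force $\psi_*=0$.

Next, $\psi/\kappa$ is dominated by $Cw_\infty$, and $f'(u)\to p$ locally uniformly off $\mathcal C$. By Lemma 3.1(3), $\psi/\kappa$ converges locally uniformly off $\mathcal C$ to an $L^1$ solution of $\psi_\infty=pG\psi_\infty$. This limit is linear and orthogonal to every $x_a$, so it is zero.

Thus $\psi/w\to0$ uniformly off $N_R$, for each $R$. On $N_R$, Lemma 3.1(2) gives $|\psi|/w\le\epsilon_R+o(1)$. This is a contradiction. ∎

### Existence

**Proposition 3.3.** *For large $k$ and some $t\in[\frac12,2]$, equation (1.1) has an admissible solution $u$. It is invariant under $\mathsf r$ and even in $x_2,\dots,x_{n+1}$.*

*Proof.* We work with continuous functions having these symmetries. For them, all conditions of Lemma 3.2 except $\ell_1=0$ are automatic.

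Let $L_0$ be the operator $L$ at $u_0$. The map $(\phi,c)\mapsto(L_0\phi-cw,\ell_1\phi)$ is Fredholm of index zero. It is injective by Lemma 3.2, hence invertible. We solve
$$L_0\phi-cw=GE(u_0)+G[f(u_0+\phi)-f(u_0)-f'(u_0)\phi],\qquad\ell_1\phi=0.$$

The first term on the right is bounded in $\|\cdot\|_w$. For $\phi$ in a fixed ball, $|f'(u_0+\phi)-f'(u_0)|w$ is $O(\Theta)$ everywhere and $o(\Theta)$ off each $N_R$. By Lemma 3.1(1), the second term has Lipschitz constant $o(1)$ on that ball. The contraction principle on a large fixed ball gives a bounded solution $(\phi,c)$, continuous in $t$.

For $u=u_0+\phi$, the equation reads
$$u-U_0=\sum_{j\ne0}U_j-1+cw+GE(u).$$
Rescale at $y_0$ as in Lemma 3.2. Locally, $w=1$, $\sum_{j\ne0}U_j=t+o(1)$, and $\mu^{2m}E(u)=pU_*^{p-1}(u-U_0)+o(1)$. So every limit of $u-U_0$ is a bounded solution of (3.5) with $c_*=\lim(t-1+c)$. We showed that this forces $c_*=0$.

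Thus $c=1-t+o(1)$, and $c$ vanishes for some $t$. For this $t$, $u$ solves (1.1). ∎

Fix this solution $u=Q_k$. By (3.4), we may decrease $c_0$ so that $u>0$ on $2B$. Off $B$, the function $u$ is bounded, and it tends to $-1$ away from $\mathcal C$. So $u$ changes sign. Also $\int_{B_j}|u|^q=\int1+O(M)$, and $kM\to0$. Hence the energy of $u$ is $(k+1+o(1))E_1$.

## 4. Balance identities and the nodal set

Put
$$V=f'(u),\qquad F=f(u)+1,\qquad F_{out}=1_{B^c}F,\qquad z_j=\tfrac2s\mu\partial_\mu U_j.$$
Then $u+1=GF$, $|F_{out}|\lesssim w$, $\|F\|_1\lesssim\kappa$, $|z_j|\le U_j$, and $z_j=G(f'(U_j)z_j)$. Off $B_j$, both $U_j$ and $z_j$ equal $Md_j^{-s}(1+O(\rho^2))$.

**Lemma 4.1.** *Let $\varrho$ be $F$ or $Vz_j$. Then $\int_{B_j}|\varrho|\lesssim M$, and for $C^2$ functions $\varphi$,*
$$\int_{B_j}\varrho\varphi=M\varphi(y_j)+o(Mh)\sup_{B_j}\big(|\varphi|+\rho^2|\nabla^2\varphi|\big).$$

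*Proof.* On $B_j$, the function $\varrho$ differs from $f(U_j)$ or $f'(U_j)z_j$ by $O(U_j^{p-1})$. By (3.3), this difference is negligible.

Since $G1=1$, these two model functions have total integrals $\int U_j$ and $\int z_j$. By (3.3), their integrals over $B_j$ are $M+o(Mh)$. They are radial about $y_j$, so the linear Taylor term of $\varphi$ contributes nothing. Finally,
$$\int_{B_j}U_j^pd_j^2\lesssim M\mu^2\log(1/\mu)=o(Mh\rho^2).\qquad∎$$

**Lemma 4.2.** *We have $G(1_{B_0^c}f(u))(y_0)=o(h)$ and $\int_{B_0}(V-f'(U_0))z_0^2=o(Mh)$.*

*Proof.* Write $U=U_0$, $z=z_0$, $v=u-U$, and
$$\mathcal R=f(u)-f(U)-f'(U)v,\qquad\tilde z=\tfrac2s\mu\partial_\mu z-z.$$
Differentiation gives $\tilde z=G(f'(U)\tilde z+f''(U)z^2)$ and $|\tilde z|\lesssim U\mu^2/(\mu+d_0)^2$. Since $v=G(f(u)-f(U))$ and $G$ is symmetric,
$$\int z\mathcal R=0,\qquad\int\tilde z\mathcal R=\int f''(U)z^2v.\tag{4.1}$$

On $B_0$ we have $U\ge1$ and $|v|\lesssim1$. Hence $|\mathcal R|\lesssim U^{p-2}$ and $|V-f'(U)-f''(U)v|\lesssim U^{p-3}$ there. These bounds follow from Taylor's formula where $U\ge2|v|$, and from $U\asymp1$ elsewhere.

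Off $B_0$, summing over the other balls and using $M\sum_{j\ne0}D(jh)\le2$ gives
$$\int_{B_0^c}d_0^{-s}(|f(u)|+|\mathcal R|)\lesssim1,\qquad\int_{B_0^c}U^p(1+|v|)\lesssim\rho^n.$$
By (3.3), the first identity in (4.1) now becomes $MG(1_{B_0^c}f(u))(y_0)=o(Mh)$. The second becomes $\int_{B_0}f''(U)z^2v=o(Mh)$. Both claims follow. ∎

**Proposition 4.3.** *For large $k$, zero is a regular value of $u$.*

*Proof.* Put $\Sigma_i=M\sum_jd_j^{-s-i}$. For $i=1,2$ we have $\Sigma_i\asymp Md^{-s-i}(1+d/h)$.

By (3.2), $|\nabla GF_{out}|\lesssim\tau$. Lemmas 4.1 and 4.2 give $t+GF_{out}(y_0)-1=o(h)$. Therefore, off $2B$,
$$u=\Sigma_0-t+O(\tau d)+o(h),\qquad\nabla u=\nabla\Sigma_0+o(\Sigma_1)+O(\tau).\tag{4.2}$$

Suppose $u(x)=0$ and $\nabla u(x)=0$ along a sequence, with $d=d_0$. Then $x\notin2B$ and $w(x)\gtrsim1$. By (3.1), $d\to0$, and $d\lesssim h$ if $s\ge2$. Since $\Sigma_1\gtrsim\tau h^{s-1}d^{-s}$, we get $\tau=o(\Sigma_1)$. Hence $|\nabla\Sigma_0(x)|=o(\Sigma_1)$.

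Let $\bar x\in\mathcal C$ be the point nearest to $x$, at geodesic distance $\vartheta$. Then
$$-\partial_\vartheta\Sigma_0=sM\sin\vartheta\sum_j(\bar x\cdot y_j)d_j^{-s-2}\asymp\vartheta\Sigma_2\asymp(\vartheta/d)\Sigma_1,$$
because the indices with $\bar x\cdot y_j<\frac12$ contribute only $O(\vartheta\kappa)$, and $\kappa=o(\Sigma_2)$. Thus $\vartheta=o(d)$. It follows that $d\lesssim h$ and $\Sigma_0(x)=\Sigma_0(\bar x)+o(Md^{-s})$.

The angle $\varphi$ of $\bar x$ satisfies $|\varphi|\le h/2$ and $|\varphi|\sim d$. The function $D$ is convex on $(0,2\pi)$ and symmetric about $\pi$, so
$$\Sigma_0(\bar x)=MD(\varphi)+M\sum_{j=1}^{k-1}D(jh-\varphi)\ge MD(\varphi)+t.$$
Now (4.2) gives $u(x)\ge(1-o(1))Md^{-s}-O(h)$. This is positive, since $Md^{-s}\gtrsim\tau\gg h$, a contradiction. ∎

## 5. Nondegeneracy

The form $\mathcal B(\phi,\psi)=\int V\,L\phi\,\bar\psi$ is Hermitian. By (3.4),
$$|\mathcal B(\phi,\psi)|\lesssim\|\phi\|_w\,\mathcal N(\psi),\qquad\mathcal N(\psi):=\int\Theta|L\psi|.\tag{5.1}$$
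Finite-energy elements of $\ker L$ are bounded, by elliptic regularity. The complexified kernel splits into *sectors*. A sector is specified by a relation $\psi\circ\mathsf r=e^{ilh}\psi$ and a parity in each of $x_3,\dots,x_{n+1}$. By conjugation it suffices to consider $0\le l\le k/2$.

To obtain bounds uniform in $l$, it suffices to treat sequences $k\to\infty$ along which $l$ is constant or $l\to\infty$. Fix such a sequence and put
$$\Gamma=\kappa\tau=kM^2h^{-s},\qquad\Lambda=\begin{cases}\log k&\text{if $s=1$ and $l$ is constant},\\1&\text{otherwise.}\end{cases}$$
If $l$ is constant, then $\Gamma\Lambda\asymp\kappa$.

### Trial functions

Dilations of the small bubbles are represented by
$$Y=\sum_je^{iljh}1_{B_j}z_j.$$
For translations we modulate exact elements of the kernel. Consider the Killing fields
$$X_2=x_1\partial_2-x_2\partial_1,\qquad X_a=(x_1+ix_2)\partial_a-x_a(\partial_1+i\partial_2)\quad(a\ge3).$$
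They satisfy $LX_au=0$ and $VX_au=X_aF$.

Put $\nu=l$ if $a=2$, and $\nu=l-1$ if $a\ge3$. Assume $\nu\ne0$. Let $\chi^0=(x_1+ix_2)^\nu$ if $\nu>0$, and $\chi^0=x_1-ix_2$ if $\nu=-1$. Define
$$\chi=\chi^0+\sum_j\eta(d_j/h)(e^{i\nu jh}-\chi^0),\qquad T_a=\frac{\chi X_au}{i\nu}.$$
Then $|\chi|\le1$, $|\nabla\chi|\lesssim|\nu|$, and $\chi=e^{i\nu jh}$ on $2B_j$.

The functions $Y$ and $T_2$ have index $l$ and are even in $x_3,\dots,x_{n+1}$. For $a\ge3$, the function $T_a$ has index $l$ and, among these variables, is odd only in $x_a$. For $l\ge1$ put
$$\Psi=Y-T_2/s.$$

**Lemma 5.1.** *Whenever the functions involved are defined:*

1. *$|LY|+|LT_a|\lesssim w$.*
2. *$\mathcal N(Y)+\mathcal N(T_a)=o(\Gamma\sqrt\Lambda)$ and $\mathcal N(\Psi)=o(\Gamma)$.*
3. *$|\mathcal B(T_a,T_a)|\gtrsim\Gamma\Lambda$, and $\mathcal B(T_2,T_2)<0$.*
4. *$|\mathcal B(Y,Y)|\gtrsim\Gamma\Lambda$ if $l=0$, and $\mathcal B(\Psi,\Psi)\gtrsim\Gamma$ if $l\ge1$.*

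*Proof.* **Step 1: dilations.** Put $e=(f'(U_0)-1_{B_0}V)z_0$. Then $|e|\lesssim1_{B_0}U_0^{p-1}+1_{B_0^c}U_0^p$. So $\|e\|_1=o(Mh)$ and $G|e|\lesssim1$. We have
$$L(1_{B_0}z_0)=Ge-1_{B_0^c}z_0.$$
This is $O(w_0)$: use the displayed formula on $2B_0$, and Lemma 4.1 elsewhere. Hence $|LY|\lesssim w$.

By Lemma 4.2 and (3.3),
$$\int_{B_0}Vz_0\,Ge=\int z_0e-\int e\,Ge=o(Mh).$$
For the interactions of distinct balls, apply Lemma 4.1 in both variables. We obtain
$$\mathcal B(Y,Y)=-kM^2\sum_{j\ne0}\cos(ljh)D(jh)+o(\Gamma).\tag{5.2}$$
For $l=0$ this equals $-\kappa t+o(\Gamma)$, which proves the first part of (4).

**Step 2: translations.** Write $X=X_a$ and $T=T_a$, and define
$$\mathcal H_1=\frac1{i\nu}X_y\frac{\chi(y)-\chi(x)}{|x-y|^s},\qquad\mathcal H_2=\frac1{i\nu}\bar X_x\big[\bar\chi(x)\mathcal H_1\big].$$
Since $Xu=G(XF)$ and $X$ is divergence free, integration by parts gives
$$LT(x)=\int\mathcal H_1F(y)\,dy,\qquad\mathcal B(T,T)=\iint\mathcal H_2F(x)F(y)\,dx\,dy.$$
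Both kernels vanish on $2B_j\times2B_j$. With $\gamma=(1+|\nabla\chi|)/|\nu|\lesssim1$, they satisfy
$$|\mathcal H_1|\lesssim\frac1{|x-y|^s},\qquad|\mathcal H_1|\lesssim\frac{\gamma(y)}{|x-y|^{s+1}},\qquad|\mathcal H_2|\lesssim\frac{\min(\gamma(x),\gamma(y))}{|x-y|^{s+1}}.$$
Hence $|LT|\lesssim\sum w_j+Gw\lesssim w$. This completes (1).

We claim that, uniformly in the free variable,
$$\Big|\int\mathcal H_1F_{out}(y)\,dy\Big|+\Big|\int\mathcal H_2F_{out}(y)\,dy\Big|+\Big|\int\mathcal H_2F_{out}(x)\,dx\Big|=\begin{cases}o(\tau),&a=2,\\o(\tau\Lambda),&a\ge3.\end{cases}\tag{5.3}$$
There are three cases.

- If $s\ge2$, or if $s=1$, $l$ is constant and $a\ge3$, use (3.2).
- If $s=1$ and $l\to\infty$, then $\gamma\to0$ boundedly off $\mathcal C$. Use (3.1), Hölder's inequality and dominated convergence.
- If $s=1$ and $a=2$, let $F^\circ$ be the average of $F_{out}$ over the rotations generated by $X_2$. Each kernel is an $X_2$-derivative in the variable of integration, so it integrates to zero against $F^\circ$. On compact sets off $\mathcal C$, the function $F$ is $\mathsf r$-invariant and $|\nabla F|\lesssim|\nabla GF|\lesssim\kappa$. Thus $F_{out}-F^\circ=O(h\kappa)$ there. Dominated convergence gives $\|F_{out}-F^\circ\|_r=o(\tau)$ for all $r<\infty$, and Hölder's inequality applies.

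Since $\|F\|_1\lesssim\kappa$, (5.3) lets us discard $F_{out}$ in the double integrals.

On $B_i\times B_j$ with $i\ne j$, both kernels are $O(|y_i-y_j|^{-s-1})$, and each further derivative costs at most $C/h$. Applying Lemma 4.1 twice therefore produces a total error
$$o(M^2h)\sum_{i\ne j}|y_i-y_j|^{-s-1}=o(\Gamma).$$
At $(y_0,y_j)$, the quantity $\bar X_xX_y|x-y|^{-s}$ equals $-D''(jh)$ for $a=2$, and $se^{ijh}|y_j-y_0|^{-s-2}$ for $a\ge3$. Consequently,
$$\mathcal B(T_2,Y)=\frac{kM^2}l\sum_{j\ne0}\sin(ljh)D'(jh)+o(\Gamma),\tag{5.4}$$
$$\mathcal B(T_2,T_2)=-\frac{kM^2}{l^2}\sum_{j\ne0}(1-\cos ljh)D''(jh)+o(\Gamma),\tag{5.5}$$
$$\mathcal B(T_a,T_a)=\frac{skM^2}{\nu^2}\sum_{j\ne0}\frac{\cos jh-\cos ljh}{|y_j-y_0|^{s+2}}+o(\Gamma\Lambda)\qquad(a\ge3).\tag{5.6}$$

**Step 3: proof of (2).** By (1) and (3.3), the part $\Theta-w$ contributes $o(\kappa h)=o(\Gamma)$ to $\mathcal N$. If $s\ge2$, then $\int w^2\lesssim\kappa\int w_\infty w=o(\Gamma)$, and (2) follows.

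Let $s=1$. Now $w_\infty\in L^2$ and $\Gamma\asymp\kappa^2$. Thus $\mathcal N(Z)=O(\Gamma)$ for each trial function $Z$. By dominated convergence, $\mathcal N(Z)=o(\Gamma)$ if $LZ/\kappa\to0$ pointwise off $\mathcal C$.

For fixed $x\notin\mathcal C$, put $b(\varphi)=|x-(\cos\varphi,\sin\varphi,0)|^{-1}$. By Lemma 4.1 and (5.3),
$$\frac{LY(x)}\kappa=-\frac1k\sum_je^{iljh}b(jh)+o(1),\qquad\frac{LT_2(x)}\kappa=\frac1k\sum_j\frac{e^{iljh}-\chi^0(x)}{il}b'(jh)+o(1).$$
If $l\to\infty$, both tend to zero, the first by summation by parts. The same holds for $LT_a(x)/\kappa$ with $a\ge3$, since $\mathcal H_1(x,y_j)=O(1/\nu)$.

If $l$ is constant, these are Riemann sums, and integration by parts shows that their limits are equal. Hence $L\Psi(x)/\kappa\to0$. Since $\Lambda\to\infty$ in this case, (2) follows.

**Step 4: proof of (3).** Put
$$\sigma_l=M\sum_{j\ne0}\frac{\sin^2(ljh/2)}{\sin^2(jh/2)}D(jh).$$
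Since $D''(\varphi)\ge sD(\varphi)/(4\sin^2(\varphi/2))$, formulas (5.5) and (5.6) give
$$-\mathcal B(T_2,T_2)\ge\frac{s\kappa\sigma_l}{2l^2}+o(\Gamma),\qquad\mathcal B(T_a,T_a)=\frac{s\kappa(\sigma_l-t)}{2(l-1)^2}+o(\Gamma\Lambda)\quad(a\geq3).$$
If $l$ is constant, then $\sigma_l=l^2t+o(1)$, because angles bounded away from $0$ contribute $O(\kappa)$.

If $l\to\infty$, then
$$\sigma_l\gtrsim l^2\tau\sum_{1\le j\le k/2l}j^{-s}\gtrsim l^2\max\Big(\tau,\frac1{\log2l}\Big).$$
The last inequality uses $\tau\sum_{j\le k}j^{-s}\asymp1$. In particular $\sigma_l\to\infty$. Both cases give (3).

**Step 5: the sign of $\mathcal B(\Psi,\Psi)$.** By (5.2), (5.4) and (5.5), we have $\mathcal B(\Psi,\Psi)=-\Gamma(\mathcal A+o(1))$, where
$$\mathcal A=h^s\sum_{j\ne0}\Big[\cos(l\varphi)D+\frac{2\sin l\varphi}{sl}D'+\frac{1-\cos l\varphi}{s^2l^2}D''\Big]_{\varphi=jh}.$$
We must show that $\limsup\mathcal A<0$.

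Let $s=1$. The bracket is $l^{-2}[(1-\cos l\varphi)D]''$. On $(0,2\pi)$,
$$(1-\cos l\varphi)D(\varphi)=\sum_\beta\sin\beta\varphi,\qquad\beta=\tfrac12,\tfrac32,\dots,l-\tfrac12.$$
Also $\sum_{j=1}^{k-1}\sin(\beta jh)=\cot(\beta h/2)$. Hence
$$\mathcal A=-\frac h{l^2}\sum_\beta\beta^2\cot\frac{\beta h}2\le-c<0.$$
Indeed, all the cotangents are positive, and those with $\beta\le l/2$ are at least $1/(\beta h)$.

Let $s\ge2$. The $j$-th term of $\mathcal A$ is $O(|j|^{-s})$ for $|j|\le k/2$, so dominated convergence applies. Pass to a subsequence with $lh\to\theta\in[0,\pi]$. If $\theta=0$, then
$$\mathcal A\to\frac{1-s}s\sum_{j\ge1}j^{-s}<0.$$
If $\theta>0$, put $g(\theta)=\sum_{j\ge1}(1-\cos j\theta)j^{-s-2}$. Then
$$\tfrac12\lim\mathcal A=g''-\frac{2g'}\theta+\frac{(s+1)g}{s\theta^2}\le g''-\frac{2g'}\theta+\frac{2g}{\theta^2}=\frac2{\theta^2}\int_0^\theta r\,\big(g''(\theta)-g''(r)\big)\,dr.$$
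This is negative, because
$$g''(\theta)=\frac1{(s-1)!}\int_0^\infty r^{s-1}\sum_{j\ge1}e^{-jr}\cos j\theta\,dr$$
is strictly decreasing on $[0,\pi]$, as the Poisson kernel is. This proves (4). ∎

### Counting the kernel

We have $\ell_1(Y)\ne0$, since $z_0<0$ on $\{d_0\le\mu\}$. Also $\ell_a(Y)=0$ for $a\ge2$.

For $a\ge2$, write $U_0$ as a function of $x_1$. Then $X_aU_0=-x_aU_0'$, so $|\ell_a(X_aU_0)|\asymp\mu^{n-s/2}$. Integration by parts and (3.4) give $\ell_a(X_a(u-U_0))=O(\mu^n)$. Hence $\ell_a(X_au)\ne0$, and $\ell_a(T_a)\ne0$ when $T_a$ is defined.

By parity, each $\psi\in\ker L$ in a sector therefore has a unique decomposition of the following form, with $\ell_a(\psi^\perp)=0$ for all $a$.

| Sector | Decomposition | Moment of $\psi^\perp$ not forced to vanish by symmetry |
|---|---|---|
| even, $l=0$ | $bY+cX_2u+\psi^\perp$ | none |
| even, $l\ge1$ | $b'\Psi+bT_2+\psi^\perp$ | $\int\psi^\perp(x_1-ix_2)$, if $l=1$ |
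| odd only in $x_a$, $l=1$ | $cX_au+\psi^\perp$ | none |
| odd only in $x_a$, $l\ne1$ | $bT_a+\psi^\perp$ | $\int\psi^\perp x_a$, if $l=0$ |
| odd in two or more variables | $\psi^\perp$ | none |

We claim that $\psi=0$ whenever $c$ and the listed moment vanish. Coefficients absent from a row are taken to be zero. Lemmas 3.2 and 5.1(1) give
$$\|\psi^\perp\|_w\lesssim|b|+|b'|.$$
This settles the third and fifth rows.

In the first and fourth rows, let $Z=Y$ or $Z=T_a$, respectively. By (5.1) and Lemma 5.1,
$$0=\mathcal B(\psi,Z)=b\,\mathcal B(Z,Z)+o(\Gamma\Lambda)|b|.$$
So $b=0$.

In the second row, take the real part of $\mathcal B(\psi,b'\Psi-bT_2)=0$. The mixed terms in $\Psi$ and $T_2$ cancel, and we obtain
$$\Gamma(|b'|^2+\Lambda|b|^2)\lesssim|b'|^2\mathcal B(\Psi,\Psi)-|b|^2\mathcal B(T_2,T_2)\le o(\Gamma)(|b'|+|b|)(|b'|+\sqrt\Lambda|b|).$$
So $b=b'=0$. This proves the claim.

Thus, for large $k$, only the following sectors can meet the kernel, each in dimension at most one: those with $l\in\{0,\pm1\}$ that are even or odd in exactly one $x_a$. Hence
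$$\dim\ker L\le3+3(n-1)=3n.$$

The infinitesimal Möbius transformations give the kernel elements $X_2u$, $X_au$, $\bar X_au$ and
$$Z_a=\nabla x_a\cdot\nabla u-\tfrac s2x_au\qquad(1\le a\le n+1).$$
Each $Z_a$ is nonzero, because $\int f(u)x_aZ_a=-\frac1q\int|\nabla x_a|^2|u|^q<0$. The $3n$ nonzero functions
$$X_2u,\qquad Z_1\pm iZ_2,\qquad X_au,\ \bar X_au,\ Z_a\quad(3\le a\le n+1)$$
lie in distinct sectors, so they span the kernel. Therefore $u$ is nondegenerate.

Together with Propositions 3.3 and 4.3, this proves Theorem 2, and hence Theorem 1. ∎
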